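\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand*{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Essential self-adjointness of elliptic operators with Sobolev coefficients}
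\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much Sobolev regularity of a bounded, symmetric, uniformly elliptic matrix field $A$ is needed for $-\diver(A\nabla\,\cdot\,)$ to be essentially self-adjoint on $C_c^\infty(\R^n)$. For $n\ge3$, the hypothesis $A\in W^{1,q}_\loc$ guarantees this exactly when $q\ge\min\{n,4\}$. In particular, the classical sufficient exponent $4$ is optimal in every dimension $n\ge4$, already for scalar coefficients. More generally, we find all pairs $1\le p\le q<\infty$ for which test functions always form a core in $L^p$. They are also the pairs for which Weyl's lemma holds for very weak solutions in $L^{p'}$. The positive part rests on a pointwise bound for the gradient of a solution by a sublinear power of the maximal function of $\nabla A$. This bound further shows that the exponent $4$ can be lowered as soon as the ellipticity constant is fixed. The counterexamples are odd reflections of positive solutions in a half-space which are singular along a Cantor set.
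\end{abstract}

\maketitle

\section{Introduction}

A basic question of spectral theory is whether a symmetric differential operator, given on test functions, has only one self-adjoint extension. For nonnegative potentials the answer is complete. By a theorem of {\sc Kato} \cite{Kato}, the operator $-\Delta+V$ is essentially self-adjoint on $C_c^\infty(\R^n)$ whenever $0\le V\in L^2_\loc$, and this is the least one needs to define it there. For the leading coefficients, the corresponding minimal Sobolev class is $W^{1,2}_\loc$, but the known theorems ask for more. Coefficients in $W^{1,q}_\loc$ with $q>n$ are covered by elliptic regularity, see e.g.\ \cite{BKR}. Dimension-free conditions of the type $W^{1,4}_\loc$ go back to {\sc Frehse} \cite{Frehse} and to {\sc Perel'muter and Semenov} \cite{PS}. The exponent $4$, and $2p$ for the analogous problem in $L^p$, also appear in the theory of weighted Laplacians \cite{LS,Liskevich}. In that setting, counterexamples are obtained from weights which degenerate, see \cite{Eberle}.

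For uniformly elliptic operators, the known obstructions come from the pathological solutions of {\sc Serrin} \cite{Serrin} and their refinement by {\sc Jin, Maz'ya, and Van Schaftingen} \cite{JMV}. Serrin's coefficients are homogeneous of degree zero, and thus lie in $W^{1,q}_\loc$ for $q<n$. His solution is $x_1|x|^{1-n-\eps}$. For $n=3$ and small $\eps$ it is locally square integrable, which rules out the exponents $q<3$. For $n\ge4$ it is not. To the best of our knowledge, it has remained undecided whether any exponent $3\le q<4$ suffices in dimensions $n\ge4$. The local form of the question is the validity of Weyl's lemma, i.e., the regularity of solutions which are only assumed to lie in a Lebesgue space. We refer to \cite{ZB} for Lipschitz coefficients, to \cite{LLS} for coefficients in $W^{1,n}$ with a Dini-type modulus of continuity, and to \cite{Brezis} for solutions in $W^{1,1}$.

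To describe the problem precisely, let $A$ be a bounded, symmetric, and uniformly elliptic matrix field of class $W^{1,q}_\loc$ on $\R^n$. For $1\le p\le q$, the operator
\begin{equation}\label{eq:L}
L\vphi\coloneqq-\diver(A\nabla\vphi)=-A:\nabla^2\vphi-\diver A\cdot\nabla\vphi
\end{equation}
maps test functions to $L^p$. We ask whether $C_c^\infty(\R^n)$ is a core for the realization of $L$ in $L^p(\R^n)$. For $p=2$, this is essential self-adjointness. We also ask whether all solutions of $Lu=0$ in $L^{p'}_\loc$ have locally finite energy. Our main result, Theorem~\ref{thm:main}, states that either property holds for all such $A$ if and only if
\begin{equation}\label{eq:range}
q\ge2p\qquad\text{or}\qquad q>n\qquad\text{or}\qquad q=n>p .
\end{equation}
In particular, the exponent $4$ is optimal for $p=2$ and $n\ge4$.

Let us explain the two halves of the proof. For the positive part, one would like to use a finite-energy solution $w$ of the dual problem as a test function. By the commutator estimate of {\sc DiPerna and Lions} \cite{DL}, this is legitimate if $\nabla w\in L^s_\loc$ with $1/s=1/p-1/q$. Ellipticity alone gives only an exponent slightly above $2$, see \cite{Meyers}. We obtain the missing integrability from the pointwise bound
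\begin{equation}\label{eq:intro-grad}
|\nabla w|\le C\big(1+\mathcal M|\nabla A|\big)^{1-\alpha},
\end{equation}
where $\mathcal M$ is a local maximal operator and $\alpha>0$ is the De~Giorgi--Nash exponent. To prove it, we use H\"older continuity down to the scale $1/\mathcal M|\nabla A|$. Below this scale the coefficients are almost constant in the mean, and we run Campanato's iteration at a single point, in the spirit of \cite{Caffarelli}. As a consequence, $q\ge(2-\alpha)p$ is sufficient. Thus, for each fixed ellipticity constant the exponent $4$ can be improved, and counterexamples with $q$ near $4$ need a large contrast.

Counterexamples with $p=2$ and $3\le q<4$ also call for a singular set of codimension strictly between $3$ and $4$. We take a Cantor set $\Sigma$ in a hyperplane and place a thin insulating layer along the hyperplane, with thickness proportional to $\dist(\cdot,\Sigma)$. No explicit solution is available in this geometry. Instead, we construct a subsolution which forces positive solutions in the half-space to vanish very slowly at \emph{every} point of $\Sigma$. The boundary Harnack principle \cite{CFMS} then shows that the Poisson kernels with poles on $\Sigma$ are only slightly more singular than the fundamental solution. An average of these kernels, reflected oddly, is the desired solution. The subsolution is built from a regularized distance of the kind studied by {\sc David, Engelstein, and Mayboroda} \cite{DEM}. At a single point in the plane, small H\"older exponents for scalar coefficients are classical, see \cite{PSp}.

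Section~\ref{sec:results} fixes the setting and contains the statements. Section~\ref{sec:positive} treats the positive part, and Section~\ref{sec:cantor} the construction along a Cantor set. In Section~\ref{sec:borderline} we complete the characterization by checking that two known types of examples cover the remaining exponents. The estimate \eqref{eq:intro-grad} is proved in the appendix.

\section{The setting and main results}\label{sec:results}

\subsection{Notation}
Throughout, $n\ge2$ and $1\le p\le q<\infty$, and $p'\in(1,\infty]$ is the conjugate exponent of $p$. We write $B_r(x)$ for open balls and $B_r\coloneqq B_r(0)$. Moreover, $\R^n_+\coloneqq\{x_1>0\}$ and $B_r^+(x)\coloneqq B_r(x)\cap\R^n_+$. The reflection in $\{x_1=0\}$ is denoted by $P$, and the words \emph{even} and \emph{odd} for functions on $\R^n$ refer to $P$. The symbol $\fint$ stands for an average. Positive constants $c$ and $C$ can change between occurrences, and $f\approx g$ means $cf\le g\le Cf$. Since the coefficients are real, it is enough to consider real-valued solutions.

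\subsection{Coefficients and their operators}\label{sec:setting}
We consider $A\colon\R^n\to\R^{n\times n}$ with the following properties:
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} $A$ is symmetric and, for some $\Lambda\ge1$, we have $\Lambda^{-1}|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2$ for a.e.\ $x$ and all $\xi\in\R^n$;
\item\label{A2} $A\in W^{1,q}_\loc(\R^n;\R^{n\times n})$.
\end{enumerate}

\noindent\textbf{Weak solutions:} By a weak solution we mean a distributional solution in $H^1_\loc$. We freely use the maximum principle, local boundedness, and Schauder estimates, see \cite[Chapter~8]{GT}. We fix the De~Giorgi--Nash exponent $\alpha=\alpha(n,\Lambda)\in(0,1)$, so that weak solutions of $Lw=f$ in $B_2$ satisfy
\begin{equation}\label{eq:DG}
\|w\|_{C^{0,\alpha}(B_{3/2})}\le C(n,\Lambda)\big(\|w\|_{L^2(B_2)}+\|f\|_{L^\infty(B_2)}\big).
\end{equation}

\noindent\textbf{Realization in $L^p$:} The form $\int A\nabla v\cdot\nabla v\di x$ on $H^1(\R^n)$ defines a symmetric Markov semigroup. Its generator in $L^r(\R^n)$, $1\le r<\infty$, is denoted by $-L_r$. The resolvents $\Res\coloneqq(1+L_r)^{-1}$ are consistent and symmetric, and $\Res$ extends to $L^\infty$ by duality. We have $\Res(L^2)\subset H^1$. Nash's bound $\|e^{-tL}\|_{L^1\to L^2}\le Ct^{-n/4}$ gives
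\begin{equation}\label{eq:Nash}
\Res^j(L^1)\subset L^2\qquad\text{for all integers } j>n/4 .
\end{equation}
For these facts we refer to \cite[Chapters~1--2]{Davies}.

If $\vphi,h\in C_c^\infty(\R^n)$, then $\Res h\in H^1\cap L^\infty$, and an integration by parts shows $\int(\vphi+L\vphi)\Res h\di x=\int\vphi h\di x$. Therefore,
\begin{equation}\label{eq:resolvent}
\Res(\vphi+L\vphi)=\vphi\qquad\text{for all }\vphi\in C_c^\infty(\R^n),
\end{equation}
i.e., $L_p$ extends \eqref{eq:L}. It follows that $C_c^\infty(\R^n)$ is a core for $L_p$ if and only if $(1+L)C_c^\infty(\R^n)$ is dense in $L^p(\R^n)$. For $p=2$, this is equivalent to essential self-adjointness, see \cite[Theorem~X.26]{RS}.

\subsection{Very weak solutions and cores: Statement of the results}

\begin{definition}[Very weak solutions]\label{def:vw}
Let $\Omega\subset\R^n$ be open and let $\lambda\ge0$. A function $u\in L^{p'}_\loc(\Omega)$ is a \emph{very weak solution} of $Lu+\lambda u=0$ in $\Omega$ if
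\begin{equation}\label{eq:vw}
\int_\Omega u\,(L\vphi+\lambda\vphi)\di x=0\qquad\text{for all }\vphi\in C_c^\infty(\Omega).
\end{equation}
We say that $A$ has the \emph{Weyl property} if, for all $\Omega$ and $\lambda$, each very weak solution lies in $H^1_\loc(\Omega)$. We say that $A$ has the \emph{core property} if $C_c^\infty(\R^n)$ is a core for $L_p$.
\end{definition}

Both properties refer to the fixed exponent $p$. By mollifying $A$, we see that
\begin{equation}\label{eq:ibp}
\int_\Omega u\,L\vphi\di x=\int_\Omega A\nabla u\cdot\nabla\vphi\di x\qquad\text{for }u\in L^{p'}_\loc(\Omega)\cap W^{1,1}_\loc(\Omega)\text{ and }\vphi\in C_c^\infty(\Omega).
\end{equation}
In particular, very weak solutions in $H^1_\loc$ are weak solutions. We begin with the positive result.

\begin{theorem}[Sufficient conditions]\label{thm:positive}
Assume \ref{A1}--\ref{A2} and one of the following conditions:
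\begin{enumerate}[label=(\alph*)]
\item\label{ca} $q\ge(2-\alpha)p$, with $\alpha=\alpha(n,\Lambda)$ as in \eqref{eq:DG};
\item\label{cb} $q>p$, and $A$ has locally vanishing mean oscillation;
\item\label{cc} $q>n$.
\end{enumerate}
Then, $A$ has the Weyl property and the core property. If $p=2$, then $L+V$ is essentially self-adjoint on $C_c^\infty(\R^n)$ for every $0\le V\in L^2_\loc(\R^n)$.
\end{theorem}

The cases \ref{cb} and \ref{cc} rely on known gradient estimates and are included because they need no separate argument. The next theorem shows that, without a bound on $\Lambda$, the factor $2-\alpha$ in \ref{ca} cannot be replaced by any number below $2$.

\begin{theorem}[Counterexamples with scalar coefficients]\label{thm:negative}
Let $n\ge3$ and $1<p\le q<\min\{n,2p\}$. Then, there exist a compact null set $\Sigma\subset\R^n$ and a function $a\in C^\infty(\R^n\setminus\Sigma)$ such that $A=a\,\Id$ satisfies \ref{A1}--\ref{A2} and has neither the Weyl property nor the core property.
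\end{theorem}

Together with two borderline examples, these results give the full picture.

\begin{theorem}[Characterization of the admissible exponents]\label{thm:main}
Let $n\ge2$ and $1\le p\le q<\infty$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item every $A$ satisfying \ref{A1}--\ref{A2} has the core property;
\item every $A$ satisfying \ref{A1}--\ref{A2} has the Weyl property;
\item the exponents satisfy \eqref{eq:range}.
\end{enumerate}
\end{theorem}

We record the case $p=2$ separately.

\begin{corollary}[Essential self-adjointness]\label{cor:esa}
Let $2\le q<\infty$. The operator $-\diver(A\nabla\,\cdot\,)$ is essentially self-adjoint on $C_c^\infty(\R^n)$ for all $A$ satisfying \ref{A1}--\ref{A2} if and only if
\[
q>2\quad\text{for }n=2,\qquad\qquad q\ge3\quad\text{for }n=3,\qquad\qquad q\ge4\quad\text{for }n\ge4 .
\]
\end{corollary}

We do not determine the critical exponent for a prescribed value of $\Lambda$. For $p=2$ and $n\ge4$, Theorems~\ref{thm:positive} and~\ref{thm:negative} show that it is strictly smaller than $4$ and tends to $4$ as $\Lambda\to\infty$.

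\subsection*{Formal derivation of the exponent $2p$}
The following count is not used in the proofs, but it explains the choice of parameters in Section~\ref{sec:cantor}. Let $\delta$ be the distance to a set of codimension $k\le n$, so that $\delta^{-\beta}$ is locally integrable exactly for $\beta<k$. A coefficient with $|\nabla A|\le C/\delta$ lies in $W^{1,q}_\loc$ if $q<k$. If finite-energy solutions oscillate like $\delta^\eps$ near the set, one expects singular solutions of size $\delta^{2-k-\eps}$. These belong to $L^{p'}_\loc$ if $k<(2-\eps)p$. For small $\eps$, both requirements can be met if $q<\min\{n,2p\}$, provided that $k$ may take noninteger values.

\section{Admissible test functions: Proof of Theorem \ref{thm:positive}}\label{sec:positive}

In this section, we suppose that the assumptions of Theorem~\ref{thm:positive} hold, and we define $s\in(p,\infty]$ by
\begin{equation}\label{eq:s}
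\frac1s=\frac1p-\frac1q .
\end{equation}
We first show that gradients of weak solutions lie in $L^s_\loc$. Afterwards, we deduce that localized weak solutions may be inserted in \eqref{eq:vw}.

\begin{proposition}[Higher integrability of the gradient]\label{prop:grad}
Let $U'\subset\subset U\subset\R^n$ be open and bounded, and let $w\in H^1(U)$ be a weak solution of $Lw=f\in L^\infty(U)$. Then,
\begin{equation}\label{eq:grad}
\|\nabla w\|_{L^s(U')}\le C\big(\|w\|_{L^2(U)}+\|f\|_{L^\infty(U)}\big),
\end{equation}
where $C$ does not depend on $w$ and $f$. If $s=\infty$, then $\nabla w$ is continuous.
\end{proposition}

\begin{proof}
By covering and scaling, we may assume $U'=B_1$ and $U=B_2$. In case \ref{ca}, we have $q>1$, so that the maximal function $M$ in Lemma~\ref{lem:pointwise} lies in $L^q(B_1)$. That lemma then bounds $\nabla w$ in $L^{q/(1-\alpha)}(B_1)$. This gives \eqref{eq:grad}, since $q\ge(2-\alpha)p$ is equivalent to $s\le q/(1-\alpha)$. In case \ref{cb}, we have $s<\infty$, and \eqref{eq:grad} is the interior $W^{1,s}$-estimate for coefficients of vanishing mean oscillation, which holds for all finite $s$, see \cite{BW}. In case \ref{cc}, the field $A$ is locally H\"older continuous, and Schauder theory gives a bound for $\nabla w$ in a H\"older space. Finally, $s=\infty$ means $p=q$, which can only occur in case \ref{cc}.
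\end{proof}

Let $\eta_\eps$ be a standard mollifier. The next lemma is a version of \cite[Lemma~II.1]{DL}.

\begin{lemma}[Approximation in the graph norm]\label{lem:comm}
Let $v\in W^{1,s}(\R^n)$ have compact support, and let $\nabla v$ be continuous if $s=\infty$. Assume that $F\coloneqq-\diver(A\nabla v)\in L^p(\R^n)$. Then, $L(\eta_\eps*v)\to F$ in $L^p(\R^n)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\supp v$. For a matrix field $Y\in W^{1,q}_\loc$ and a vector field $Z\in L^s$ supported in $B$, we set
\begin{align*}
T_\eps(Y,Z)(x)&\coloneqq\diver\big(\eta_\eps*(YZ)-Y(\eta_\eps*Z)\big)(x)\\
&\phantom{:}=\int_{\R^n}\big(Y(x-y)-Y(x)\big)Z(x-y)\cdot\nabla\eta_\eps(y)\di y-\diver Y(x)\cdot(\eta_\eps*Z)(x).
\end{align*}
Then, $L(\eta_\eps*v)-\eta_\eps*F=T_\eps(A,\nabla v)$. The difference $Y(\cdot-y)-Y$ is controlled locally in $L^q$ by $|y|$ times the norm of $\nabla Y$, and $\int|y||\nabla\eta_\eps|\di y\le C$. Thus, H\"older's inequality and \eqref{eq:s} give, for $\eps\le1$ and a larger ball $\tilde B$,
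\[
\|T_\eps(Y,Z)\|_{L^p(\R^n)}\le C\|\nabla Y\|_{L^q(\tilde B)}\|Z\|_{L^s(B)} .
\]
If $Y$ and $Z$ are smooth, then $T_\eps(Y,Z)\to0$ in $L^p$. Since $T_\eps$ is bilinear, and $A$ and $\nabla v$ can be approximated by smooth fields in the norms on the right-hand side, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
\textit{Step 1 (Weyl property):} Let $u$ satisfy \eqref{eq:vw}. We fix balls $B'\subset\subset B\subset\subset\Omega$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\overline{B'}$, and we set $S\coloneqq\supp\nabla\chi$. Given $g\in C_c^\infty(B')$, let $w\in H^1_0(B)$ solve $Lw+\lambda w=g$. Then, $w$ is bounded and $\|w\|_{H^1(B)}\le C\|g\|_{H^{-1}(B)}$. By Proposition~\ref{prop:grad} with $f=g-\lambda w$, we have $\chi w\in W^{1,s}$, and
\[
L(\chi w)+\lambda\chi w=g-2A\nabla\chi\cdot\nabla w+wL\chi\in L^p(\R^n)
\]
in the sense of distributions. We insert $\eta_\eps*(\chi w)$ in \eqref{eq:vw} and use Lemma~\ref{lem:comm} to obtain
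\begin{equation}\label{eq:dual}
\int_{B'}ug\di x=\int_Su\,\big(2A\nabla\chi\cdot\nabla w-wL\chi\big)\di x .
\end{equation}
In the neighborhood $B\setminus\overline{B'}$ of $S$, we have $Lw+\lambda w=0$. Local boundedness and Proposition~\ref{prop:grad} therefore give
\[
\|w\|_{L^\infty(S)}+\|\nabla w\|_{L^p(S)}\le C\|w\|_{L^2(B)}\le C\|g\|_{H^{-1}(B)} .
\]
As $u\in L^{p'}(S)$ and $L\chi\in L^p$, we conclude that $|\int ug\di x|\le C\|g\|_{H^{-1}(B)}$ for all $g\in C_c^\infty(B')$. By the Hahn--Banach theorem, $u$ agrees on $B'$ with an element of $H^1_0(B)$. Hence, $u\in H^1_\loc(\Omega)$.

\textit{Step 2 (Core property):} Let $u\in L^{p'}(\R^n)$ annihilate $(1+L)C_c^\infty(\R^n)$. By Step~1, $u$ is a weak solution of $Lu+u=0$, and by local boundedness on unit balls we get $u\in L^\infty(\R^n)$. Testing with $\zeta^2u$, where $\zeta$ is Lipschitz with compact support, yields
\begin{equation}\label{eq:cacc}
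\int_{\R^n}\zeta^2u^2\di x\le\Lambda\int_{\R^n}|\nabla\zeta|^2u^2\di x .
\end{equation}
We choose $\zeta=(e^{-\theta|x|}-e^{-\theta R})_+$ with $\theta>0$ and $\Lambda\theta^2<1$, and we let $R\to\infty$. This shows $u=0$, i.e., $(1+L)C_c^\infty(\R^n)$ is dense in $L^p(\R^n)$.

\textit{Step 3 (Potentials):} Let $p=2$, and let $u\in L^2(\R^n)$ annihilate $(1+L+V)C_c^\infty(\R^n)$. We need to show $u=0$. With the notation of Step~1 and $V_j\coloneqq\min\{V,j\}$, let $w_j\in H^1_0(B)$ solve $Lw_j+(1+V_j)w_j=g$. Then, $|w_j|\le\|g\|_{L^\infty}$, and $|w_j|$ is a subsolution for $L$ in $B\setminus\overline{B'}$. Along with the energy estimate, this gives
\[
\|w_j\|_{L^\infty(S)}+\|\nabla w_j\|_{L^2(B)}\le C\|g\|_{H^{-1}(B)}
\]
with $C$ independent of $j$. For fixed $j$, Proposition~\ref{prop:grad} and Lemma~\ref{lem:comm} apply to $\chi w_j$, and the mollifications of this continuous function converge uniformly. Thus, \eqref{eq:dual} holds for $w_j$, with the additional term $-\int u(V-V_j)\chi w_j\di x$ on the right-hand side. This term vanishes as $j\to\infty$, and as before we find $u\in H^1_\loc(\R^n)$.

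Since $Vu\in L^1_\loc$, the weak form of $Lu+(1+V)u=0$ can now be tested with bounded $H^1$-functions of compact support. We use $\zeta^2\max\{-j,\min\{u,j\}\}$, drop the nonnegative term containing $V$, and let $j\to\infty$. This leads to \eqref{eq:cacc}, and we conclude $u=0$ as in Step~2.
\end{proof}

\section{Singular solutions along a Cantor set: Proof of Theorem \ref{thm:negative}}\label{sec:cantor}

\subsection{Reduction to the construction of an odd solution}
In this subsection, $\Sigma\subset\R^n$ is a compact null set, $\Omega\supset\Sigma$ is open, and $\delta\coloneqq\dist(\cdot,\Sigma)$. The cut-off functions $\chi_\rho\coloneqq\min\{(\delta/\rho-1)_+,1\}$ vanish near $\Sigma$. Their gradients vanish outside $\{\delta\le2\rho\}$ and satisfy $|\nabla\chi_\rho|\le2/\delta$. By considering $\chi_\rho f$ and letting $\rho\to0$, we see that
\begin{equation}\label{eq:removable}
f\in C^1(\Omega\setminus\Sigma)\quad\text{and}\quad\delta^{-1}|f|+|\nabla f|\in L^1_\loc(\Omega)\qquad\Longrightarrow\qquad f\in W^{1,1}_\loc(\Omega).
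\end{equation}

\begin{lemma}[Obstruction to both properties]\label{lem:obstruction}
Let $A$ satisfy \ref{A1}--\ref{A2}. Suppose that $u\in L^{p'}_\loc(\Omega)\cap W^{1,1}_\loc(\Omega)$ solves $\diver(A\nabla u)=0$ in the sense of distributions, that $A$ and $u$ are smooth in $\Omega\setminus\Sigma$, and that $u\notin H^1_\loc(\Omega)$. Then, $A$ has neither the Weyl property nor the core property.
\end{lemma}

\begin{proof}
The Weyl property fails by \eqref{eq:ibp}. Let $\chi\in C_c^\infty(\Omega)$ be equal to $1$ near $\Sigma$. We set $v\coloneqq\chi u\in L^1\cap L^{p'}$ and $g\coloneqq uL\chi-2A\nabla\chi\cdot\nabla u\in C_c^\infty(\R^n)$. By \eqref{eq:ibp} and \eqref{eq:resolvent}, every $\vphi\in C_c^\infty(\R^n)$ satisfies
\[
\int_{\R^n}v\,(\vphi+L\vphi)\di x=\int_{\R^n}(v+g)\vphi\di x=\int_{\R^n}\Res(v+g)\,(\vphi+L\vphi)\di x .
\]
If the core property were true, this would imply $v=\Res(v+g)$, and thus $v=\Res^jv+\sum_{i=1}^j\Res^ig$ for all $j$. Then, $v\in L^2$ by \eqref{eq:Nash}, and in turn $v=\Res(v+g)\in H^1$. This contradicts $u\notin H^1_\loc(\Omega)$.
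\end{proof}

\begin{lemma}[Odd solutions extend across $\Sigma$]\label{lem:odd}
Assume that $\Sigma\subset\{x_1=0\}$ and $P\Omega=\Omega$, and let $A$ be bounded with $A(Px)=PA(x)P$. Let $u\in C^1(\Omega\setminus\Sigma)$ be an odd solution of $\diver(A\nabla u)=0$ in $\Omega\setminus\Sigma$ such that $\delta^{-1}|u|+|\nabla u|\in L^1_\loc(\Omega)$. Then, $u\in W^{1,1}_\loc(\Omega)$, and the equation holds in $\Omega$ in the sense of distributions.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:removable}. For even $\vphi\in C_c^\infty(\Omega)$, the integral $\int A\nabla u\cdot\nabla\vphi\di x$ vanishes by symmetry. If $\vphi$ is odd, then $|\vphi|\le C|x_1|\le C\delta$. Hence, $\nabla(\chi_\rho\vphi)$ is bounded independently of $\rho$ and converges a.e.\ to $\nabla\vphi$. We pass to the limit in $\int A\nabla u\cdot\nabla(\chi_\rho\vphi)\di x=0$ by dominated convergence.
\end{proof}

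\subsection{The Cantor set and a regularized distance}
For the rest of the section, let $n\ge3$ and $1<p\le q<\min\{n,2p\}$. We fix $k\in\R$ and $\eps\in(0,1)$ such that
\begin{equation}\label{eq:k}
\max\{2,q\}<k<\min\{n,(2-\eps)p\},
\end{equation}
and we set $d\coloneqq n-k\in(0,n-2)$. Let $\Sigma\subset B_1\cap\{x_1=0\}$ be a rescaled product of $n-1$ copies of the symmetric Cantor set with ratio $2^{-(n-1)/d}<1/2$. Its natural probability measure $\mu$ satisfies $\mu(B_r(y))\approx r^d$ for $y\in\Sigma$ and $0<r\le1$. A covering argument gives $|\{\delta<r\}|\le Cr^k$ for $r\le1$. By summing over dyadic shells, we obtain
\begin{align}
\delta^{-\beta}&\in L^1_\loc(\R^n)&&\text{for }\beta<k,\label{eq:integrable}\\
\int_\Sigma|x-y|^{-\beta}\di\mu(y)&\approx\delta(x)^{d-\beta}&&\text{for }\beta>d\text{ and }x\in B_6\setminus\Sigma.\label{eq:riesz}
\end{align}
On $\R^n\setminus\Sigma$, we introduce the smooth functions
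\[
\Gamma(x)\coloneqq\int_\Sigma|x-y|^{2-n}\di\mu(y),\qquad D\coloneqq\Gamma^{-1/(k-2)},\qquad\tau(x)\coloneqq\frac{x_1}{D(x)} .
\]
Here, $D$ is even and $\tau$ is odd.

\begin{lemma}[Regularized distance]\label{lem:D}
In $B_6\setminus\Sigma$, it holds that
\begin{equation}\label{eq:D1}
D\approx\delta,\qquad|\nabla D|+D|\nabla^2D|\le C,\qquad|\tau|+D|\nabla\tau|+D^2|\nabla^2\tau|\le C .
\end{equation}
In $B_6^+$, we further have
\begin{equation}\label{eq:D2}
D|\nabla\tau\cdot\nabla D|\le C\tau,\qquad\Delta D^\eps\ge c\,\eps^2\tau^2D^{\eps-2},
\end{equation}
and there exists $\tau_0\in(0,1]$ such that $\frac12\le D|\nabla\tau|\le2$ in $B_6^+\cap\{\tau\le\tau_0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:riesz}, we have $\Gamma\approx\delta^{2-k}$ and $|\nabla^j\Gamma|\le C\delta^{2-k-j}$ for $j=1,2$. Together with $|x_1|\le\delta$, this gives \eqref{eq:D1}. Since $\Sigma\subset\{x_1=0\}$, we find in $B_6^+$ that
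\[
-\partial_1\Gamma=(n-2)\,x_1\int_\Sigma|x-y|^{-n}\di\mu(y)\approx x_1\delta^{-k},\qquad\text{and hence}\qquad\partial_1D\approx\tau .
\]
Now, the identity $D\nabla\tau=e_1-\tau\nabla D$ implies the first bound in \eqref{eq:D2} and the last assertion. As $\Gamma$ is harmonic, we have $\Delta\log D=\frac1{k-2}|\nabla\log\Gamma|^2\ge0$. Therefore, $\Delta D^\eps\ge\eps^2D^{\eps-2}|\nabla D|^2\ge\eps^2D^{\eps-2}(\partial_1D)^2$, which is the second bound in \eqref{eq:D2}.
\end{proof}

\subsection{The coefficient and a slowly vanishing solution}
The coefficient will be small in a layer $\{|\tau|\le\sigma\}$ and equal to $1$ outside a layer twice as thick. The next proposition is the heart of the construction.

\begin{proposition}[Slow decay on $\Sigma$]\label{prop:barrier}
There exists an even function $a\in C^\infty(\R^n\setminus\Sigma)$ with $c\le a\le1$ and $|\nabla a|\le C/\delta$ in $B_6\setminus\Sigma$, and a positive solution $w\in C^\infty(B_4^+)\cap C(\overline{B_4^+})$ of $\diver(a\nabla w)=0$ which vanishes on $\{x_1=0\}$, such that
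\begin{equation}\label{eq:slow}
w(y+\rho e_1)\ge c\rho^\eps\qquad\text{for all }y\in\Sigma\text{ and }0<\rho\le1 .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1 (Ansatz):} We look for $a$ and for a subsolution $b$ of the form
\[
a=\fa(\tau),\qquad b=D^\eps\psi(\tau),
\]
where $\fa>0$ and $\psi\ge0$ are smooth and nondecreasing on $[0,\infty)$. Writing $F\coloneqq\fa\psi'$, we have $a\nabla b=D^\eps F\nabla\tau+\fa\psi\nabla D^\eps$, and therefore
\[
\diver(a\nabla b)=D^\eps F'|\nabla\tau|^2+F\big(D^\eps\Delta\tau+2\nabla\tau\cdot\nabla D^\eps\big)+\fa'\psi\,\nabla\tau\cdot\nabla D^\eps+\fa\psi\,\Delta D^\eps .
\]
By Lemma~\ref{lem:D}, there exist $c_1,C_1>0$, independent of $\fa$ and $\psi$, such that
\begin{equation}\label{eq:sub}
D^{2-\eps}\diver(a\nabla b)\ge D^2|\nabla\tau|^2\big(F'-C_1F-C_1\tau\fa'\psi\big)+c_1\eps^2\tau^2\fa\psi\qquad\text{in }B_6^+\cap\{\tau\le\tau_0\}.
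\end{equation}

\textit{Step 2 (Choice of the profiles):} Let $K\ge1$ and $0<\sigma\le\tau_0/4$ be parameters. We take an even function $\fa\in C^\infty(\R)$ which is nondecreasing on $[0,\infty)$, with $\fa=\sigma/K$ on $[0,\sigma]$ and $\fa=1$ on $[2\sigma,\infty)$. Then, $a$ has the stated properties by \eqref{eq:D1}. We fix a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $[0,\tau_0/2]$ and $\zeta=0$ on $[\tau_0,\infty)$, and we define
\[
F(t)\coloneqq e^{C_1t}\big(1+\fa(t)\big)\zeta(t),\qquad\psi(t)\coloneqq\int_0^t\frac{F(r)}{\fa(r)}\di r .
\]
Since $F\ge1$ on $[0,\sigma]$ and $F\le2e^{C_1}$ everywhere, we get
\begin{equation}\label{eq:psi}
\psi\ge K\quad\text{on }[\sigma,\infty),\qquad\psi\le2e^{C_1}(2K+1)\le6e^{C_1}K\quad\text{on }[0,\infty).
\end{equation}
We claim that $\diver(a\nabla b)\ge0$ in $B_6^+$ if first $K$ is chosen large and then $\sigma$ is chosen small. We distinguish three regions.

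Where $\tau>\tau_0$, we have $a=1$ and $b=\psi(\tau_0)D^\eps$, and the claim follows from \eqref{eq:D2}.

Where $\tau_0/2\le\tau\le\tau_0$, we have $\fa=1$, $\fa'=0$, and $|F'|+C_1F\le C_2$, with $C_2$ independent of $K$ and $\sigma$. By \eqref{eq:psi}, the right-hand side of \eqref{eq:sub} is at least $-4C_2+\frac14c_1\eps^2\tau_0^2K$. We fix $K$ such that this number is nonnegative.

Where $0<\tau<\tau_0/2$, we have $F'-C_1F=e^{C_1\tau}\fa'\ge\fa'$. As $\fa'=0$ on $[2\sigma,\infty)$, the bound \eqref{eq:psi} gives
\[
F'-C_1F-C_1\tau\fa'\psi\ge\big(1-12C_1e^{C_1}K\sigma\big)\fa'.
\]
This is nonnegative for small $\sigma$, and the claim is proved.

\textit{Step 3 (Comparison):} The function $b$ is positive in $B_4^+$. Since $\psi(0)=0$ and $b\le C\delta^\eps$, it extends continuously to $\overline{B_4^+}$, with $b=0$ on $\{x_1=0\}$. Every boundary point of $B_4^+$ is regular for uniformly elliptic operators in divergence form, see \cite{LSW}. Hence, there is a solution $w\in C(\overline{B_4^+})$ of $\diver(a\nabla w)=0$ with $w=b$ on $\partial B_4^+$. In the open set $B_4^+$, the functions $a$, $b$, and $w$ are smooth, and the maximum principle yields $w\ge b$. At $x=y+\rho e_1$, we have $\delta=x_1=\rho$. Thus, $D\approx\rho$ and $\tau\ge c$, which shows $b(x)\ge c\rho^\eps$.
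\end{proof}

\subsection{The singular solution}
We will use two classical results for uniformly elliptic operators in divergence form with bounded, measurable, symmetric coefficients. First, for $n\ge3$ there is a symmetric fundamental solution $\Phi$ on $\R^n$, continuous off the diagonal, with $\Phi(x,z)\approx|x-z|^{2-n}$, see \cite{LSW}. Second, the boundary Harnack principle holds, see \cite[Theorem~1.4]{CFMS}: if $y_1=0$, and if $v_1,v_2$ are positive solutions in $B_{4R}^+(y)$ which vanish continuously on $B_{4R}(y)\cap\{x_1=0\}$, then
\begin{equation}\label{eq:BHP}
\sup_{B_R^+(y)}\frac{v_1}{v_2}\le C(n,\Lambda)\inf_{B_R^+(y)}\frac{v_1}{v_2}.
\end{equation}

\begin{proposition}[Existence of a mildly singular solution]\label{prop:singular}
Let $a$ be as in Proposition~\ref{prop:barrier}. Then, $\diver(a\nabla u)=0$ has an odd solution $u\in C^\infty(\R^n\setminus\Sigma)$ which is not identically zero, tends to zero at infinity, and satisfies
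\begin{equation}\label{eq:u-bound}
|u|+\delta|\nabla u|\le C\delta^{2-k-\eps}\qquad\text{in }B_3\setminus\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1 (Normalized Green's functions):} Since $a$ is even, we have $\Phi(Px,Pz)=\Phi(x,z)$. Thus, $G(x,z)\coloneqq\Phi(x,z)-\Phi(x,Pz)$ is symmetric and odd in each variable. By the maximum principle,
\[
0<G(x,z)\le C|x-z|^{2-n}\qquad\text{for distinct }x,z\in\R^n_+ .
\]
For $y\in\Sigma$ and $0<\rho\le1/2$, we set
\[
G_\rho(x,y)\coloneqq\frac{G(x,y+\rho e_1)}{w(y+\rho e_1)} .
\]
Let $x\in\R^n_+$ with $|x-y|\ge8\rho$, and let $R\coloneqq\min\{|x-y|/8,1/2\}\ge\rho$. Then, $B_{4R}(y)\subset B_3$, and this ball does not contain $x$. We can therefore apply \eqref{eq:BHP} to $G(x,\cdot)$ and $w$, which gives
\begin{equation}\label{eq:compare}
G_\rho(x,y)\approx G_R(x,y).
\end{equation}
By \eqref{eq:slow}, the right-hand side is at most $C|x-y|^{2-n}R^{-\eps}$. Using also that $G_\rho(\cdot,y)$ is odd, we obtain
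\begin{equation}\label{eq:kernel}
|G_\rho(x,y)|\le C\big(|x-y|^{2-n-\eps}+|x-y|^{2-n}\big)\qquad\text{for all }x\in\R^n\text{ with }|x-y|\ge8\rho .
\end{equation}
For $x=4e_1$ we have $R=1/2$, and $G_{1/2}(4e_1,\cdot)$ is continuous and positive on the compact set $\Sigma$. Hence, \eqref{eq:compare} also gives
\begin{equation}\label{eq:lower}
G_\rho(4e_1,y)\ge c .
\end{equation}
The constants in \eqref{eq:kernel}--\eqref{eq:lower} are independent of $\rho$ and $y$.

\textit{Step 2 (Averaging and passage to the limit):} The functions
\[
u_\rho(x)\coloneqq\int_\Sigma G_\rho(x,y)\di\mu(y)
\]
are odd solutions in $\{\delta>8\rho\}$. By \eqref{eq:kernel}, they are locally bounded in $\R^n\setminus\Sigma$, uniformly as $\rho\to0$. Since $a$ is smooth in this set, a subsequence converges in $C^2_\loc(\R^n\setminus\Sigma)$ to a smooth odd solution $u$. By \eqref{eq:lower}, we have $u(4e_1)>0$, and \eqref{eq:kernel} shows that $u$ tends to zero at infinity. Moreover, \eqref{eq:kernel} and \eqref{eq:riesz} give $|u|\le C\delta^{2-k-\eps}$ in $B_6\setminus\Sigma$.

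Finally, let $x\in B_3\setminus\Sigma$. After rescaling $B_{\delta(x)/2}(x)\subset B_6$ to the unit ball, the coefficient has a Lipschitz constant independent of $x$. The Schauder estimate then yields the gradient bound in \eqref{eq:u-bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Let $a$ and $u$ be as in Propositions~\ref{prop:barrier} and~\ref{prop:singular}. Since $q<k$, we get $a\in W^{1,q}_\loc(\R^n)$ from \eqref{eq:integrable} and \eqref{eq:removable}. Thus, $A=a\,\Id$ satisfies \ref{A1}--\ref{A2}. The inequality $k<(2-\eps)p$ in \eqref{eq:k} is equivalent to $(k-2+\eps)p'<k$, and $\eps<1$ is equivalent to $k-1+\eps<k$. Consequently, \eqref{eq:u-bound} and \eqref{eq:integrable} imply
\[
u\in L^{p'}_\loc(\R^n),\qquad\delta^{-1}|u|+|\nabla u|\in L^1_\loc(\R^n).
\]
By Lemma~\ref{lem:odd}, $u\in W^{1,1}_\loc(\R^n)$ is a distributional solution in all of $\R^n$. If $u$ were in $H^1_\loc(\R^n)$, it would be a weak solution which tends to zero at infinity, and the maximum principle would give $u\equiv0$. Hence, $u\notin H^1_\loc(\R^n)$, and we conclude by Lemma~\ref{lem:obstruction}.
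\end{proof}

\section{The borderline cases: Proof of Theorem \ref{thm:main}}\label{sec:borderline}

Outside the range \eqref{eq:range}, Theorem~\ref{thm:negative} leaves the endpoint $p=q=n$, as well as the exponents $q<2$ when $n=2$ or $p=1$. For the endpoint, we verify that the example of \cite{JMV} has the required integrability.

\begin{lemma}[The endpoint]\label{lem:endpoint}
For $p=q=n$, there exists a field $A$ satisfying \ref{A1}--\ref{A2} which has neither the Weyl property nor the core property.
\end{lemma}

\begin{proof}
We write $r=|x|$ and $t=\log(1/r)$. For
\[
A(x)=\Id+\beta(r)\Big(\Id-\frac{x\otimes x}{r^2}\Big),\qquad u(x)=x_1v(r),
\]
a direct computation gives, for $x\neq0$,
\[
\diver(A\nabla u)=x_1\Big(v''+\frac{n+1}rv'-\frac{n-1}{r^2}\beta v\Big),
\]
see \cite[Lemma~2.1]{JMV}. The right-hand side vanishes for $v=r^{-n}t^{-2}$ and $\beta=(6t^{-2}-2nt^{-1})/(n-1)$. We use these functions in a small ball $\Omega=B_{r_0}$ and extend $\beta$ smoothly to $r\ge r_0$ such that $|\beta|\le1/2$. Near the origin,
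\[
|\nabla A|\le Cr^{-1}t^{-1}\in L^n,\qquad|u|\le r^{1-n}t^{-2}\in L^{n'},\qquad r^{-1}|u|+|\nabla u|\le Cr^{-n}t^{-2}\in L^1 .
\]
In view of \eqref{eq:removable}, \ref{A1}--\ref{A2} hold. By Lemma~\ref{lem:odd} with $\Sigma=\{0\}$, the function $u$ is a distributional solution in $\Omega$. It is unbounded near the origin, and therefore not in $H^1_\loc(\Omega)$. Lemma~\ref{lem:obstruction} applies.
\end{proof}

For $q<2$, we need a bounded singular solution. We obtain it by composing a Cauchy transform with a quasiconformal map between two Cantor sets. This device is standard in the study of removable sets for quasiregular mappings, see \cite{IM,Astala}, and see \cite{CFMOZ} for Beltrami equations with Sobolev coefficients.

\begin{lemma}[Exponents below two]\label{lem:planar}
Let $1\le p\le q<2$, and assume $n=2$ or $p=1$. Then, there exists a field $A$ satisfying \ref{A1}--\ref{A2} which has neither the Weyl property nor the core property.
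\end{lemma}

\begin{proof}
\textit{Step 1 (The coefficient in the plane):} We identify $\R^2$ with $\C$ and fix $\kappa\in(0,1/4)$ with $4\kappa^{2-q}<1$. For $j=1,\dots,4$, let $z_j\coloneqq\frac35i^j$ and
\[
S_j(z)\coloneqq z_j+\kappa z,\qquad T_j(z)\coloneqq z_j+z/3 .
\]
We denote the attractors of $(S_j)_j$ and $(T_j)_j$ by $\Sigma$ and $\Sigma'$, and we let $\delta\coloneqq\dist(\cdot,\Sigma)$. The discs $B_{3/8}(z_j)$ have disjoint closures contained in $B_1$. By a radial stretching in each of them, we obtain a smooth orientation-preserving diffeomorphism $\phi_0$ of $\C$ which is the identity outside these discs and equals $T_j\circ S_j^{-1}$ near $S_j(\overline{B_1})$.

Let $Q\coloneqq\overline{B_1}\setminus\bigcup_jS_j(B_1)$. For a word $\bj$ of length $l\ge0$, let $S_\bj$ and $T_\bj$ be the corresponding compositions. We define $\phi$ as the identity outside $B_1$ and as $T_\bj\circ\phi_0\circ S_\bj^{-1}$ on $S_\bj(Q)$. These formulas agree near the common boundary circles, so that $\phi\colon\C\setminus\Sigma\to\C\setminus\Sigma'$ is a smooth diffeomorphism. We set
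\[
A\coloneqq\det\nabla\phi\,\big(\nabla\phi^T\nabla\phi\big)^{-1}.
\]
Then, $A\circ S_\bj=A$ on $Q$, which gives \ref{A1}. The sets $S_\bj(Q)$ of generation $l$ have total area $C(4\kappa^2)^l$, and on them we have
\[
\delta\approx\kappa^l,\qquad|\nabla A|\le C\kappa^{-l},\qquad|\nabla\phi|\le C(3\kappa)^{-l},\qquad\dist(\phi,\Sigma')\approx3^{-l}.
\]
By the choice of $\kappa$, it follows that $\delta^{-1}\in L^q_\loc$, and \ref{A2} holds by \eqref{eq:removable}.

\textit{Step 2 (The solution):} The natural probability measure $\mu'$ on $\Sigma'$ satisfies $\mu'(B_r(z))\le Cr^{\log4/\log3}$. As the exponent exceeds $1$, the Cauchy transform $H(z)\coloneqq\int(z-\xi)^{-1}\di\mu'(\xi)$ is bounded. It is holomorphic in $\C\setminus\Sigma'$, and $zH(z)\to1$ at infinity. We write $H\circ\phi=u+iv$. The Cauchy--Riemann equations become
\[
A\nabla u=(\partial_2v,-\partial_1v)\qquad\text{in }\C\setminus\Sigma .
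\]
Cauchy's estimate and Step~1 show $|\nabla u|+|\nabla v|\le C/\delta$ in $B_1\setminus\Sigma$. By \eqref{eq:removable}, we get $u,v\in W^{1,1}_\loc(\R^2)$, and thus $\diver(A\nabla u)=0$ in $\R^2$ in the sense of distributions. The function $u$ is bounded, not identically zero, and tends to zero at infinity. By the maximum principle, $u\notin H^1_\loc(\R^2)$. For $n=2$, we conclude by Lemma~\ref{lem:obstruction}.

\textit{Step 3 (The case $p=1$ and $n\ge3$):} By the planar case and the Hahn--Banach theorem, there is a nonzero $\tilde u\in L^\infty(\R^2)$ which annihilates $(1+L)C_c^\infty(\R^2)$. We extend $A$ to $\R^2\times\R^{n-2}$ as the block diagonal matrix with blocks $A$ and $\Id$, and we regard $u$ and $\tilde u$ as functions independent of the last $n-2$ variables. By Fubini's theorem, they are bounded very weak solutions in $\R^n$ for $\lambda=0$ and $\lambda=1$, respectively. The first violates the Weyl property and the second the core property.
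\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:esa}]
Assume \eqref{eq:range}. If $q\ge2p$, then condition \ref{ca} of Theorem~\ref{thm:positive} holds for every $\Lambda$. If $q>n$, then \ref{cc} holds. If $q=n>p$, then \ref{cb} holds, since functions in $W^{1,n}_\loc$ have locally vanishing mean oscillation by Poincar\'e's inequality. Thus, (iii) implies (i) and (ii).

If \eqref{eq:range} fails, then either $p=q=n$ or $q<\min\{n,2p\}$. The first case is Lemma~\ref{lem:endpoint}. In the second case, Theorem~\ref{thm:negative} applies if $n\ge3$ and $p>1$. Otherwise, $q<2$ and Lemma~\ref{lem:planar} applies. In all cases, both (i) and (ii) fail. The corollary is the statement for $p=2$.
\end{proof}

\appendix
\section{A pointwise gradient estimate}

It remains to establish the bound which was used in Proposition~\ref{prop:grad}.

\begin{lemma}[Pointwise gradient estimate]\label{lem:pointwise}
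Let $A\in W^{1,1}(B_2;\R^{n\times n})$ satisfy \ref{A1} in $B_2$, and let $w\in H^1(B_2)$ be a weak solution of $-\diver(A\nabla w)=f\in L^\infty(B_2)$. Set
\[
N\coloneqq\|w\|_{L^2(B_2)}+\|f\|_{L^\infty(B_2)},\qquad M(x)\coloneqq\sup_{0<r\le1}\fint_{B_r(x)}|\nabla A|\di y .
\]
Then, with $\alpha$ as in \eqref{eq:DG},
\[
|\nabla w(x)|\le C(n,\Lambda)\,N\big(1+M(x)\big)^{1-\alpha}\qquad\text{for a.e.\ }x\in B_1 .
\]
\end{lemma}

\begin{proof}
Let $x\in B_1$ be a Lebesgue point of $\nabla w$ with $M(x)<\infty$. In this proof, all balls are centered at $x$, and $(\cdot)_r$ is the mean over $B_r$. We define
\[
e(r)\coloneqq\Big(\fint_{B_r}|\nabla w|^2\di y\Big)^{1/2},\qquad E(r)\coloneqq\Big(\fint_{B_r}|\nabla w-(\nabla w)_r|^2\di y\Big)^{1/2},\qquad\rho\coloneqq\frac{\kappa}{1+M(x)},
\]
where $\kappa\in(0,1/4]$ is fixed at the end. Until then, constants depend only on $n$ and $\Lambda$.

\textit{Step 1 (The initial scale):} By Caccioppoli's inequality and \eqref{eq:DG},
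\begin{equation}\label{eq:initial}
e(\rho)\le C\rho^{-1}\sup_{B_{2\rho}}|w-w(x)|+C\rho N\le CN\rho^{\alpha-1}.
\end{equation}

\textit{Step 2 (Comparison with constant coefficients):} Let $r\le\rho$. By Poincar\'e's inequality,
\begin{equation}\label{eq:osc}
\fint_{B_r}|A-(A)_r|\di y\le CrM(x)\le C\kappa\,\frac r\rho .
\end{equation}
The estimate of {\sc Meyers} \cite{Meyers} provides $m=m(n,\Lambda)>2$ such that
\[
\Big(\fint_{B_{r/2}}|\nabla w|^m\di y\Big)^{1/m}\le Ce(r)+CrN .
\]
Let $h\in w+H^1_0(B_{r/2})$ solve $\diver((A)_r\nabla h)=0$. We test both equations with $w-h$. Using H\"older's inequality, \eqref{eq:osc}, and the boundedness of $A$, we find with $\gamma\coloneqq\frac12-\frac1m$ that
\[
\Big(\fint_{B_{r/2}}|\nabla(w-h)|^2\di y\Big)^{1/2}\le C\Big(\fint_{B_{r/2}}|A-(A)_r|^2|\nabla w|^2\di y\Big)^{1/2}+CrN\le C\Big(\frac{\kappa r}\rho\Big)^\gamma e(r)+CrN .
\]
The interior estimates for $h$ then imply, for $0<\theta\le1/4$,
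\begin{equation}\label{eq:excess}
E(\theta r)\le C\theta E(r)+C\theta^{-n/2}\Big(\Big(\frac{\kappa r}\rho\Big)^\gamma e(r)+rN\Big).
\end{equation}
We fix $\theta=\theta(n,\Lambda)$ such that $C\theta\le1/2$.

\textit{Step 3 (Iteration):} Let $r_i\coloneqq\theta^i\rho$ and $e_j^*\coloneqq\max_{0\le i\le j}e(r_i)$. Summing \eqref{eq:excess} over $r=r_0,\dots,r_{j-1}$, we obtain
\[
\sum_{i=0}^jE(r_i)\le2E(\rho)+C\kappa^\gamma e_j^*+CN .
\]
Moreover, $E(\rho)\le e(\rho)$, $|(\nabla w)_{r_{i+1}}-(\nabla w)_{r_i}|\le CE(r_i)$, and $e(r_i)\le|(\nabla w)_{r_i}|+E(r_i)$. Hence,
\[
e_j^*\le e(\rho)+C\sum_{i=0}^jE(r_i)\le Ce(\rho)+C\kappa^\gamma e_j^*+CN .
\]
We choose $\kappa=\kappa(n,\Lambda)$ with $C\kappa^\gamma\le1/2$ and let $j\to\infty$. By \eqref{eq:initial}, this gives $|\nabla w(x)|\le CN\rho^{\alpha-1}$, which is the assertion.
\end{proof}

\end{document}
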